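\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newenvironment{claims}{\begin{enumerate}[topsep=2pt,itemsep=0pt,label=\textnormal{\textbf{(\alph*)}}]}{\end{enumerate}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1.} \textit{#2}\par\noindent}
\newcommand{\END}{\hfill$\vartriangleleft$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
\LARGE Celestial surfaces in pseudo-Euclidean spaces\\[4mm]
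\large Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the surfaces with two circles through a general point in the pseudo-Euclidean spaces of dimension three and four, apart from those that lie in a light cone of a four-dimensional space. In compactified Minkowski spacetime such a surface has degree 2, 4, 6 or 8. An octic is the pointwise product of two circles in exactly one of four Lie groups: $\R^{3,1}$, the oscillator group, $U(2)$ or $U(1,1)$. In Minkowski 3-space, three circles through a general point do not force a surface to be a cyclide, but four do. We recover the group from the members of the two pencils of circles that degenerate into isotropic planes.
\end{abstract}

\section{Introduction}

Which surfaces contain two circles through each point? In Euclidean 3-space this question goes back to Darboux and was answered by Skopenkov and Krasauskas \cite{sk}. Up to M\"obius transformations, such a surface is a Darboux cyclide, a sum of two circles, or a product of two circles in the unit quaternions. Morozov \cite{mor} solved the problem in isotropic 3-space and recorded in \cite[\S1]{mor} that it is unsolved in pseudo-Euclidean geometry. We solve it for $\R^{2,1}$, $\R^{3,1}$ and $\R^{2,2}$. We first fix the terminology.

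Let $(p,q)$ be $(3,1)$ or $(2,2)$, and let $W$ be a real vector space with a scalar product of signature $(p+1,q+1)$. Its null vectors define a quadric $\Q^{p,q}\subset\PP^5$. Real null vectors $o,o'$ with $o\cdot o'=-1$ give a chart
\[
\R^{p,q}=\langle o,o'\rangle^\perp\hookrightarrow\Q^{p,q},\qquad x\mapsto o'+x+\tfrac12(x\cdot x)\,o .
\]
Two subsets are \emph{conformally equivalent} if a real automorphism of the quadric maps one to the other. A \emph{light cone} is the section by a real tangent hyperplane. The closure of $\R^{2,1}$ in $\Q^{3,1}$ is a smooth hyperplane section.

A \emph{circle} is a smooth real conic in the quadric that has real points and whose plane is not contained in the quadric. In a chart, the circles are the curves
\begin{equation}\label{eq:circ}
\begin{array}{ll}
c+m\cos\theta+n\sin\theta, & \quad m\cdot m=n\cdot n\neq0,\quad m\cdot n=0,\\
c+m\,\theta+n\,\theta^{-1}, & \quad m\cdot m=n\cdot n=0,\quad m\cdot n\neq0,\\
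c+m\,\theta+n\,\theta^{2}, & \quad m\cdot n=n\cdot n=0,\quad m\cdot m\neq0.
\end{array}
\end{equation}
The non-null lines are included, with $n=0$ in the last row.

A \emph{surface} is a real irreducible algebraic surface in the quadric, and its degree is taken in $\PP^5$. Analytic surfaces with two analytic families of conics are algebraic \cite{sch}. Using the term of \cite{pencils}, we call a surface \emph{celestial} if it contains two circles through a general point, which here means through each point of a Zariski dense set of real points. A surface in a light cone is conformally equivalent to a surface in a null hyperplane. It therefore belongs to a three-dimensional geometry with a degenerate metric, as in \cite{mor}, and we exclude this case.

The classification involves the following four constructions.

A \emph{cyclide} is a surface that is cut out on a smooth hyperplane section by a form of degree one or two.

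A \emph{circular scroll} is parametrized by one of the formulas \eqref{eq:circ}, where $c$, $m$ and $n$ are affine functions of a second parameter and the conditions hold for almost all of its values.

A \emph{trilinear surface} is the closure of $\Psi_i(\{T=0\})$, where $T$ is a real trilinear form on $\PP^1\times\PP^1\times\PP^1$ and
\begin{align*}
\Psi_1&:=u\,e_1+v\,e_2+w\,e_3,\\
\Psi_2&:=(z_1\bar z_2\operatorname{Im}z_3,\ z_1z_2\operatorname{Re}z_3,\ z_1z_2z_3),\\
\Psi_3&:=(\bar z_1z_2z_3\cos\alpha,\ z_1\bar z_2z_3\sin\alpha,\ z_1z_2\bar z_3),\qquad 0<\alpha<\pi/2 .
\end{align*}
In $\Psi_1$, the three lines have affine coordinates $u,v,w$, and $e_1,e_2,e_3$ is a basis of null vectors of $\R^{2,1}$. In $\Psi_2$ and $\Psi_3$, they have real homogeneous coordinates $z_i\in\CC=\R^2$, and $W=\CC^3$ carries the form $|y_1|^2+|y_2|^2-|y_3|^2$.

Finally, for $2\times2$ matrices $A,x,y$ we set $x\star y:=x+y-xAy$ and
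\begin{align*}
G_A&:=\{x\in\CC^{2\times2}\mid x+x^*=x^*Ax\} &&\text{if $A$ is Hermitian,}\\
G_A'&:=\{x\in\R^{2\times2}\mid \det(1-Ax)\neq0\} &&\text{if $A$ is real.}
\end{align*}
These are groups under $\star$. They embed as dense open subsets into the real loci of $\Q^{3,1}$ and $\Q^{2,2}$, respectively, and their translations are conformal (Lemma~\ref{lem:group}). For
\begin{equation}\label{eq:A}
A=0,\qquad \diag(1,0),\qquad \diag(1,1),\qquad \diag(1,-1),
\end{equation}
the group $G_A$ is, in this order, the additive group $\R^{3,1}$, the oscillator group $U(1)\ltimes\mathrm{Heis}_3$, the group $U(2)$, and the group $U(1,1)$. The \emph{product} of circles $C$ and $D$ in such a group is the Zariski closure of $\{b\star a\mid b\in C,\ a\in D\}$.

\begin{theorem}\label{thm:L}
Let $X\subset\Q^{3,1}$ be a celestial surface of degree $d$ that does not lie in a light cone. Then $d\in\{2,4,6,8\}$.
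\begin{claims}
\item If $d\le4$, then $X$ is a cyclide.
\item If $d=6$, then $X$ is conformally equivalent to a trilinear surface or a circular scroll.
\item If $d=8$, then $X$ is conformally equivalent to a product of two circles in $G_A$ for exactly one of the matrices \eqref{eq:A}. All four matrices occur.
\end{claims}
\end{theorem}

The quadric $\Q^{2,2}\subset\PP(\bigwedge^2\R^4)$ parametrizes the lines in $\PP^3$, and its circles are the reguli. The next theorem therefore also describes the line congruences with two reguli through a general line.

\begin{theorem}\label{thm:N}
A celestial surface in $\Q^{2,2}$ that does not lie in a light cone is conformally equivalent to one of the following.
\begin{claims}
\item A cyclide or a Veronese surface.
\item A surface parametrized by
\[
s\wedge t\qquad\text{or}\qquad(\sigma q+ur)\wedge t+\tau\, r\wedge q ,
\]
where $s,t\in\R[u,v]^4$, $r\in\R[v]^4$ and $\sigma,\tau\in\R[v]$ have degree at most one in each variable, and $q\in\R^4$.
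\item A product of two circles in $G_A'$, where $A$ is $0$, $\diag(1,0)$ or $\diag(1,1)$.
\end{claims}
\end{theorem}

Conversely, the surfaces in (b) and (c) of both theorems come with parametrizations of bidegree $(2,2)$, and they are celestial as soon as the general parameter curves are not null (Remark~\ref{rmk:kappa}). Table~\ref{tab} gives an overview of Theorem~\ref{thm:L}.

\begin{table}[ht]
\centering
\caption{Celestial surfaces in $\Q^{3,1}$ that do not lie in a light cone.}
\label{tab}
\medskip
\begin{tabular}{clc}
degree & type & circles through a general point\\\hline
$2,4$ & cyclide & at least $2$\\
$6$ & trilinear surface or circular scroll & $2$ or $3$\\
$8$ & product of two circles & $2$
\end{tabular}
\end{table}

We obtain two corollaries.

\begin{corollary}\label{cor:3}
A celestial surface in $\R^{2,1}$ is conformally equivalent to a cyclide, a sum of two circles, a product of two circles in $SU(1,1)\cong SL_2(\R)$, a trilinear surface $\Psi_1(\{T=0\})$, or a circular scroll.
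\end{corollary}

\begin{corollary}\label{cor:4}
Let $X$ be a surface in $\R^{2,1}$, or a surface in $\Q^{3,1}$ that does not lie in a light cone. If $X$ contains four circles through a general point, then it is a cyclide. Three circles do not suffice.
\end{corollary}

\begin{example}\label{exm}
In Euclidean 3-space there are no celestial sextics, and three circles force a cyclide \cite[Theorem~1]{pencils}. Now take null coordinates $u,v,w$ on $\R^{2,1}$, with quadratic form $uv+vw+wu$. The sections of the cubic $uvw=1$ by planes parallel to the coordinate planes are circles. Its closure in the quadric is parametrized by
\[
(uv:u^2v:uv^2:1:u^2v^2+u+v).
\]
This map has two simple base points, so the closure has degree six and is not a cyclide.

For the quadratic form $y^2+xz$, the cubic $z=xy^2$ is a circular scroll whose closure also has degree six. It contains a non-null line and a parabolic circle through a general point. In Euclidean 3-space, a line and a circle through each point force a quadric \cite{ns}.\END
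\end{example}

\begin{remark}
The closest earlier work is \cite{sk}, which uses the factorization of quaternionic polynomials, and its recent refinement by Frischauf, Lubbes and Schr\"ocker \cite{fls}. The latter find, on a Euclidean octic, a hyperplane section that consists of four double lines, and they derive the product structure from it. Such left and right generators on products of circles are studied in \cite{trans}. Lemma~\ref{lem:PR} is a four-dimensional counterpart of this hyperplane section. The new steps are the treatment of real and coinciding degenerate members, and the velocity argument of Lemma~\ref{lem:vel}, which handles all groups at once.

Lemma~\ref{lem:par}(a) is a version of Schicho's theorem \cite{sch}. Koll\'ar \cite{kol} treats the related problem of Veronese surfaces in quadrics. The groups with the law $x+y-xAy$ are studied by Bertram and Kinyon \cite{bk}, and the three non-commutative groups $G_A$ appear as models of spacetime in the work of Levichev \cite{lev}. We do not consider ambient dimensions above four.\END
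\end{remark}

\subsection*{Overview}
In \S\ref{sec:model} we identify the quadric with a Grassmannian and embed the groups. In \S\ref{sec:par} we parametrize the celestial surfaces of degree at least five and attach two Chern numbers to them. According to these numbers, a surface is treated in \S\ref{sec:8}, \S\ref{sec:6} or \S\ref{sec:cong}. The theorems and corollaries are deduced in \S\ref{sec:end}.

\section{A projective model for pseudo-Euclidean geometry}\label{sec:model}

We use the Klein correspondence and its real forms (see \cite{pen}). Let $V:=\CC^4$. Over $\CC$, both quadrics are the Grassmannian $\Q\subset\PP(\bigwedge^2V)$ of 2-dimensional subspaces $\Lambda\subset V$, and the scalar product is the wedge product. We write $\Lambda^\circ\subset V^*$ for the annihilator.

The planes in $\Q$ form two families, $\PP(V)$ and $\PP(V^*)$. Their members are $\{\Lambda\mid p\in\Lambda\}$ and $\{\Lambda\mid p'\in\Lambda^\circ\}$, respectively. Two planes that meet in a line belong to different families. The tangent hyperplane at $P\in\Q$ cuts out the $\Lambda$ with $\Lambda\cap P\ne0$. Any other hyperplane cuts out the Lagrangian subspaces of a symplectic form.

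The real structure of $\Q^{2,2}$ is induced by $V=\R^4\otimes\CC$. The real structure of $\Q^{3,1}$ sends $\Lambda$ to its orthogonal complement $\Lambda^h$ with respect to a Hermitian form $h$ of signature $(2,2)$. It determines $h$ up to a real factor, and it interchanges the two families of planes.

Write $V=\CC^2\oplus\CC^2$ with coordinates $(\eta,\zeta)$. For $2\times2$ matrices $x$ and $A$ we define
\[
\Lambda_x:=\{(x\zeta,\zeta)\},\qquad P_A:=\{(\eta,A\eta)\},\qquad h_A:=\eta^*\zeta+\zeta^*\eta-\eta^*A\eta .
\]
The Pl\"ucker coordinates of $\Lambda_x$ are $(1,x,\det x)$ up to signs. If $A$ is Hermitian, then $h_A$ has signature $(2,2)$, and $\Lambda_x$ is isotropic for $h_A$ exactly when $x\in G_A$. Thus $x\mapsto\Lambda_x$ embeds $G_A$ into $\Q^{3,1}$. For real $A$ it embeds $G_A'$ into $\Q^{2,2}$.

\begin{lemma}\label{lem:group}
The sets $G_A$ and $G_A'$ are groups under $\star$, and their left and right translations extend to real automorphisms of the quadric.
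\end{lemma}

\begin{proof}
The law $\star$ is associative with neutral element $0$, and
\begin{equation}\label{eq:hom}
1-A(x\star y)=(1-Ax)(1-Ay).
\end{equation}
If $1-Ax$ is invertible, then $x$ has the inverse $-x(1-Ax)^{-1}$. For $x\in G_A$ we have $x^*(1-Ax)=-x$. Hence a vector in the kernel of $1-Ax$ is killed by $x$ and must vanish. For Hermitian $A$, the function $N(x):=x+x^*-x^*Ax$ satisfies
\[
N(x\star y)=N(y)+(1-Ay)^*N(x)(1-Ay).
\]
It follows that $G_A$ and $G_A'$ are groups. The left translation by $b$ and the right translation by $a$ are induced by the linear maps
\begin{equation}\label{eq:left}
(\eta,\zeta)\mapsto\bigl(\eta+b(\zeta-A\eta),\ \zeta\bigr)
\end{equation}
and $(\eta,\zeta)\mapsto(\eta+a(1-Aa)^{-1}\zeta,\ (1-Aa)^{-1}\zeta)$. The resulting automorphisms of $\Q$ preserve a Zariski dense set of real points, so they are real.
\end{proof}

If $A$ is invertible, then $x\mapsto1-Ax$ identifies $G_A$ with the unitary group of the form $A^{-1}$.

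\section{Parametrizations and tautological bundles}\label{sec:par}

\begin{lemma}\label{lem:par}
Let $X\subset\Q^{p,q}$ be a celestial surface of degree $d\ge5$.
\begin{claims}
\item There is a real birational map $\varphi\colon\PP^1\times\PP^1\dashrightarrow X$ whose components are forms of bidegree $(2,2)$ without common factor. Its general parameter curves are smooth conics whose planes do not lie in $\Q$.
\item If $X$ contains $\lambda$ circles through a general point, then $\lambda(d-4)\le d$. In particular, $d\le8$.
\end{claims}
\end{lemma}

\begin{proof}
Take a real resolution $Y\to X$ that is an isomorphism over the smooth locus, and let $H$ be the pullback of the hyperplane class. The strict transforms of the smooth conics that meet the smooth locus form a bounded family. Hence only finitely many of them have negative self-intersection. Choose a smooth real point outside these that lies on $\lambda\ge2$ circles, and let $C_1,\dots,C_\lambda$ be their strict transforms. Then $C_i^2\ge0$, $H\cdot C_i=2$, and $C_i\cdot C_l\ge1$ for $i\ne l$.

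By the Hodge index theorem, $d\,D^2\le(H\cdot D)^2$ for every divisor $D$. Taking $D=C_i$ and $D=C_i+C_l$ gives $C_i^2=0$ and $C_i\cdot C_l=1$. Taking $D=\sum C_i$ gives (b).

The Albanese map contracts $C_1+C_2$, which has positive self-intersection. It is therefore constant, and $H^1(\OO_Y)=0$. The sequence $0\to\OO_Y\to\OO_Y(C_i)\to\OO_{C_i}\to0$ now shows that $|C_i|$ is a real pencil without base points. The pencils $|C_1|$ and $|C_2|$ define a morphism $Y\to\PP^1\times\PP^1$ of degree $C_1\cdot C_2=1$. Its inverse yields $\varphi$. The last assertion of (a) is an open condition that holds for $C_1$ and $C_2$.
\end{proof}

\begin{remark}\label{rmk:kappa}
Let $\varphi$ be any null vector of real forms of bidegree $(2,2)$ in $u$ and $v$. Write $\varphi=\varphi_0+v\varphi_1+v^2\varphi_2$, where the $\varphi_i$ depend on $u$. The identity $\varphi\cdot\varphi=0$ says that all products $\varphi_i\cdot\varphi_l$ vanish, except for
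\[
\kappa(u):=\varphi_1\cdot\varphi_1=-2\,\varphi_0\cdot\varphi_2=\partial_v\varphi\cdot\partial_v\varphi .
\]
Thus the curve $\varphi(u,\cdot)$ with real $u$ is a circle if and only if $\kappa(u)\ne0$. In Lemma~\ref{lem:par}, $\kappa$ is a non-zero binary quartic.\END
\end{remark}

We keep the notation of Lemma~\ref{lem:par} and write $\Lambda(u,v)\subset V$ for the subspace given by $\varphi(u,v)$. The multiplicities $m_i$ of the base points of $\varphi$, including the infinitely near ones, satisfy $\sum m_i^2=8-d\le3$. So they are all equal to one. On their blowup $S$, the pullback $H$ of the hyperplane class is therefore anticanonical. We denote the classes of the curves $u=\mathrm{const}$ and $v=\mathrm{const}$ by $F_1$ and $F_2$.

The spaces $\Lambda$ and $\Lambda^\circ$ form subbundles $\K\subset V\otimes\OO_S$ and $\K'\subset V^*\otimes\OO_S$ with first Chern class $-H$. We set
\[
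c:=c_2(\K),\qquad c':=c_2(\K').
\]

\begin{lemma}\label{lem:c}~
\begin{claims}
\item We have $c+c'=d$. If $X\subset\Q^{3,1}$, then $c=c'$.
\item If $D$ is a non-zero effective divisor, then $h^0(\K(D))\ge\chi(\K(D))=2+D^2-c$. The same holds for $\K'$ and $c'$.
\end{claims}
\end{lemma}

\begin{proof}
(a) The quotient $(V\otimes\OO_S)/\K$ is dual to $\K'$, so Whitney's formula gives $c-H^2+c'=0$. The real structure of $\Q^{3,1}$ interchanges $\K$ and $\K'$.

(b) The Chern classes of $\K(D)$ are $2D-H$ and $c-H\cdot D+D^2$. As $K_S=-H$, the Riemann--Roch theorem gives the value of $\chi$. Since $\K^*\cong\K(H)$, Serre duality gives $h^2(\K(D))=h^0(\K(-D))=0$.
\end{proof}

\section{Products of circles}\label{sec:8}

In this section, $X$ is a celestial surface with $c=c'=4$ that does not lie in a light cone. Thus $d=8$ and $S=\PP^1\times\PP^1$. The map $\varphi$ is a morphism, and it contracts no parameter curve. We say that a vector lies in $\Lambda$ \emph{modulo} a polynomial if its image in the bundle $V/\Lambda$ is divisible by that polynomial.

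\begin{lemma}\label{lem:j}
There are a non-zero binary quadratic form $j(u)$ and a vector $p(u)$, defined modulo $j$ and non-zero at the roots of $j$, such that $p(u)\in\Lambda(u,v)$ modulo $j$ for all $v$. The vector $p$ is unique up to a unit modulo $j$. Every binary form that admits such a vector divides $j$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection to the $u$-line. On each fiber of $\pi$, the bundle $V/\Lambda\cong\K'(H)$ is globally generated of rank two and degree two. Hence $\pi_*(V/\Lambda)$ is a bundle of rank four that commutes with base change, and $R^1\pi_*(V/\Lambda)=0$. Its Euler characteristic is $2+8-4=6$ by Lemma~\ref{lem:c}(b), so its degree is two.

Let $j$ be the determinant of $V\otimes\OO_{\PP^1}\to\pi_*(V/\Lambda)$. The kernel of this map at $u_0$ is $\bigcap_v\Lambda(u_0,v)$. It is zero for general $u_0$ by Lemma~\ref{lem:par}(a). It has dimension at most one for all $u_0$, because no parameter curve is contracted. So the map has Smith normal form $\diag(1,1,1,j)$ near each root of $j$, and all assertions follow.
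\end{proof}

We apply Lemma~\ref{lem:j} to both $\Lambda$ and $\Lambda^\circ$, and to both variables. This gives
\[
\begin{array}{ll}
p(u)\in\Lambda\ \text{ modulo } j(u), &\qquad p'(u)\in\Lambda^\circ\ \text{ modulo } j'(u),\\
q(v)\in\Lambda\ \text{ modulo } k(v), &\qquad q'(v)\in\Lambda^\circ\ \text{ modulo } k'(v).
\end{array}
\]
After a real change of parameters, none of $j,j',k,k'$ vanishes at infinity. We represent the four vectors by polynomials of degree at most one, such as $p=p_0+up_1$ and $q=q_0+vq_1$. The spans of their coefficients do not depend on the choice of units. We denote them by $P,P',R,R'$, for $p,p',q,q'$ respectively.

\begin{lemma}\label{lem:PR}~
\begin{claims}
\item The spaces $P$ and $R$ have dimension two, $R'=P^\circ$ and $P'=R^\circ$.
\item Up to non-zero constants, $\varphi\wedge p_0\wedge p_1=jk'$ and $\varphi\wedge q_0\wedge q_1=j'k$.
\item Up to a non-zero constant, $\kappa=jj'$.
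\end{claims}
\end{lemma}

\begin{proof}
(a) Suppose that $P$ is spanned by one vector $e$. Then $\varphi\wedge e=j(u)\,f(v)$ with $f(v)\in\bigwedge^3V\cong V^*$. If $f=0$, then every $\Lambda(u,v)$ contains $e$. Otherwise $f(v)$ annihilates $\Lambda(u,v)$ for all $u$. In both cases a general curve $v=\mathrm{const}$ lies in a plane of $\Q$, contrary to Lemma~\ref{lem:par}(a). Thus $\dim P=2$, and the same argument applies to $P'$, $R$ and $R'$.

The polynomial $\langle q'(v),p(u)\rangle$ lies in the ideal $(j,k')$ and has degree at most one in each variable. Hence it vanishes, and $R'=P^\circ$. In the same way, $P'=R^\circ$.

(b) The form $\varphi\wedge p_0\wedge p_1=\varphi\wedge p(u)\wedge p_1$ is divisible by $j$. Modulo $k'$, both $\Lambda$ and $P$ lie in the kernel of $q'$, which is free of rank three. So the form is also divisible by $k'$, and it is a constant multiple of $jk'$.

Suppose that it vanishes. Then $X$ lies in the tangent hyperplane at $P$. This hyperplane is not real, since $X$ does not lie in a light cone. But then $X$ lies in two conjugate hyperplanes and $d\le2$, a contradiction. The second identity is symmetric.

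(c) Let $u_0$ be a root of $\kappa$ of multiplicity $\mu$, let $t$ be a local coordinate at $u_0$, and set $O:=\CC[t]/(t^\mu)$. By Remark~\ref{rmk:kappa}, the vectors $\varphi_0,\varphi_1,\varphi_2$ span a totally isotropic submodule of $\bigwedge^2V\otimes O$. Two of them are independent modulo $t$, because the curve $u=u_0$ is not contracted. These two span a direct summand $E$.

The module $E^\perp/E$ is a hyperbolic plane over $O$, say with isotropic basis $z,z'$. The third vector has image $\alpha z+\beta z'$ with $\alpha\beta=0$. So there are $m,n\ge0$ with $m+n=\mu$ such that $t^m$ divides $\alpha$ and $t^n$ divides $\beta$. Thus $\varphi$ takes its values in $E+Oz'$ modulo $t^m$, and in $E+Oz$ modulo $t^n$.

These two modules are planes of $\Q$ over $O$, and they belong to different families. One of them is given by a vector and the other by a covector. By Lemma~\ref{lem:j}, one of $t^m,t^n$ divides $j$ and the other divides $j'$. Therefore $\kappa$ divides $jj'$, and both forms have degree four.
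\end{proof}

If $jj'kk'\ne0$ at $(u,v)$, then $\Lambda=\Lambda(u,v)$ is complementary to both $P$ and $R$ by Lemma~\ref{lem:PR}(b). The velocity $\partial_v\Lambda\in\operatorname{Hom}(\Lambda,V/\Lambda)$ is then induced by a unique endomorphism
\[
\xi(u,v)\in\operatorname{Hom}(V/P,R)\subset\operatorname{End}V .
\]
The following lemma is the main step in the proof of Theorem~\ref{thm:L}(c).

\begin{lemma}\label{lem:vel}
The endomorphism $\xi(u,v)$ does not depend on $u$.
\end{lemma}

\begin{proof}
Fix a general $v_0$. The rational function $\xi(\cdot,v_0)$ on $\PP^1$ is regular outside the roots of $jj'$. It suffices to show that it is also regular at such a root $u_0$. Let $t:=u-u_0$, and let $m$ and $n$ be the orders of $j$ and $j'$ at $u_0$.

Near $(u_0,v_0)$ we choose frames $\lambda_1,\lambda_2$ of $\Lambda$ and $\lambda_1',\lambda_2'$ of $\Lambda^\circ$ such that
\[
\lambda_1=p(u)+t^m\alpha,\qquad \lambda_1'=p'(u)+t^n\alpha',
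\]
with $\alpha$ and $\alpha'$ regular. We have $p(u)\in P$ and $p'(u)\in R^\circ$. By Lemma~\ref{lem:PR}(b), the determinants of $\Lambda\to V/P$ and $\Lambda^\circ\to R^*$ are units times $t^m$ and $t^n$. Hence $\alpha,\lambda_2$ is a frame of $V/P$, and $\alpha',\lambda_2'$ is a frame of $R^*$. We set
\[
\beta_{il}:=\langle\lambda_l',\xi\lambda_i\rangle=\langle\lambda_l',\partial_v\lambda_i\rangle=-\langle\partial_v\lambda_l',\lambda_i\rangle .
\]
These functions are regular, and in the above frames the entries of $\xi$ are
\[
\beta_{11}/t^{m+n},\qquad \beta_{12}/t^m,\qquad \beta_{21}/t^n,\qquad \beta_{22}.
\]
Since $p$ and $p'$ do not depend on $v$, we see that $t^m$ divides $\beta_{11}$ and $\beta_{12}$, and that $t^n$ divides $\beta_{11}$ and $\beta_{21}$. This settles the case $mn=0$.

Now let $m,n>0$. On the curve $t=0$, only $\beta_{22}$ can be non-zero. This curve is not contracted and $v_0$ is general, so $\beta_{22}$ is a unit. The determinant $\beta_{11}\beta_{22}-\beta_{12}\beta_{21}$ equals $\partial_v\varphi\cdot\partial_v\varphi=\kappa$ up to a unit. It is divisible by $t^{m+n}$ by Lemma~\ref{lem:PR}(c), and so is $\beta_{12}\beta_{21}$. Hence $t^{m+n}$ divides $\beta_{11}$.
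\end{proof}

\begin{proposition}\label{prp:8}~
\begin{claims}
\item If $X\subset\Q^{3,1}$, then $X$ is conformally equivalent to a product of two circles in $G_A$, with $A$ as in \eqref{eq:A}.
\item If moreover $X$ lies in a hyperplane, then either $A=0$ and the circles lie in a 3-dimensional vector subspace, or they lie in $SU(2)$ or $SU(1,1)$. This subgroup is open in the real locus of the hyperplane section.
\item If $X\subset\Q^{2,2}$, then $X$ is as in Theorem~\ref{thm:N}(c).
\end{claims}
\end{proposition}

\begin{proof}
Choose a real point $(u_0,v_0)$ with $jj'kk'\ne0$, and bases of the two summands of $V=R\oplus\Lambda(u_0,v_0)$. Then $P=P_A$ for some matrix $A$, and $\Lambda(u,v)=\Lambda_{x(u,v)}$ for a rational matrix function $x$ with $x(u_0,v_0)=0$.

\claim{1}{We have $x(u,v)=b(v)\star a(u)$, where $a(u):=x(u,v_0)$ and $b(v):=x(u_0,v)$.}
By Lemma~\ref{lem:vel} there is a matrix function $M(v)$ such that $\xi$ sends $(\eta,\zeta)$ to $(M(v)(\zeta-A\eta),0)$. This means that
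\[
\partial_vx=M(v)\,(1-Ax).
\]
In particular, $b$ solves this equation. By \eqref{eq:hom}, so does $b\star a$, since $\partial_v(b\star a)=(\partial_vb)(1-Aa)$. The solutions $x$ and $b\star a$ agree at $v=v_0$, which proves the claim.

\medskip
The curves $a$ and $b$ are circles by Lemma~\ref{lem:PR}(c) and its analogue for $v$. It remains to adapt the bases to the real structure.

(a) We have $\Lambda(\bar u,\bar v)=\Lambda(u,v)^h$. So the covector $h(p(\bar u),\cdot)$ lies in $\Lambda^\circ$ modulo the conjugate of $j$. By the uniqueness in Lemma~\ref{lem:j}, $P'=h(P,\cdot)$. Lemma~\ref{lem:PR}(a) now gives $R=P^h$.

The subspace $\Lambda(u_0,v_0)$ is isotropic and meets $R^h=P$ trivially. Hence $h$ pairs it perfectly with $R$. After replacing $h$ by $-h$ if necessary, we choose a basis of $R$ in which $-h$ has one of the matrices \eqref{eq:A}, say $A_0$, and we take the dual basis of $\Lambda(u_0,v_0)$. Then $h=h_{A_0}$ and $P=R^h=P_{A_0}$. Thus $A=A_0$, and the real points of $a$ and $b$ in the chart lie in $G_A$.

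(b) The hyperplane is real and not tangent, so all $\Lambda(u,v)$ are Lagrangian for a symplectic form $\omega$. The polynomial $\omega(p(u),q(v))$ lies in $(j,k)$, and therefore it vanishes. Thus $R$ is the $\omega$-complement of $P$.

If $P$ is Lagrangian, then $R=P$ and $A=0$. The hyperplane then passes through the point $R$ and through $x=0$, so it is a vector subspace of $G_0$. Otherwise $V=P\oplus R$ and $A$ is invertible. In this case the hyperplane belongs to the pencil spanned by the tangent hyperplanes at $P$ and $R$. As it contains $x=0$, its equation is $\det(1-Ax)=1$.

(c) By the uniqueness in Lemma~\ref{lem:j}, the spaces $P$ and $R$ are real. We choose real bases in which the map $A\colon R\to\Lambda(u_0,v_0)$ is $0$, $\diag(1,0)$ or $\diag(1,1)$.
\end{proof}

\begin{proposition}\label{prp:four}
For each matrix in \eqref{eq:A}, some product of two circles in $G_A$ has degree eight and does not lie in a light cone. Such products for different matrices are not conformally equivalent.
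\end{proposition}

\begin{proof}
By \eqref{eq:left}, the Pl\"ucker coordinates of $b\star a$ are bilinear in those of $a$ and $b$, with coefficients that are polynomial in $A$. Hence a product of two circles has a parametrization of bidegree $(2,2)$. It has degree eight exactly when this parametrization is a morphism that is birational onto its image.

A non-planar sum of two circles in $\R^3\subset G_0$ has degree eight in the quadric \cite[Corollary~2]{trans}. It spans a non-tangent hyperplane, so it does not lie in a light cone. For small $\varepsilon>0$ we deform the two circles continuously into circles in $G_{\varepsilon A}$. Being a morphism that is birational onto its image, and not lying in a light cone, are open conditions on the parametrization. The map $x\mapsto\varepsilon x$ is a conformal isomorphism $G_{\varepsilon A}\to G_A$, which proves the first assertion.

Now let $\Lambda(u,v)=\Lambda_{b(v)\star a(u)}$ parametrize such an octic in $G_A$. By \eqref{eq:left}, the left translations fix $P_A$ pointwise. Let $j_0(u)$ be the determinant of $P_A\to V/\Lambda_{a(u)}$, which is a non-zero quadratic form. This map has corank one at each root, since otherwise a parameter curve would be contracted to the point $P_A$. So there is a vector in $P_A$, non-zero at the roots, that lies in $\Lambda_{a(u)}$ modulo $j_0$. It then lies in all $\Lambda(u,v)$ modulo $j_0$. Lemma~\ref{lem:j} shows that $P=P_A$.

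By Lemma~\ref{lem:par}(b), an octic has only two pencils of circles. Hence $X$ determines the unordered pair $\{P,P^h\}$. The restrictions of $h_A$ to these two spaces have matrices $A$ and $-A$. So $X$ determines $A$ up to sign and congruence.
\end{proof}

\section{Celestial sextics in Minkowski spacetime}\label{sec:6}

Let $U:=\R^2\otimes\R^2\otimes\R^2$, and let $\omega$ be the determinant form on $\R^2$. The quadratic forms on $U$ that vanish on all pure tensors are the forms
\begin{equation}\label{eq:B}
B=b_1\otimes\omega\otimes\omega+\omega\otimes b_2\otimes\omega+\omega\otimes\omega\otimes b_3,
\end{equation}
where the $b_i$ are symmetric forms on $\R^2$. We write $b_i=\omega(\xi_i\,\cdot,\cdot)$ with $\xi_i\in\mathfrak{sl}_2(\R)$, and we denote the eigenvalues of $\xi_i$ by $\pm a_i$. The numbers $a_i^2$ are real.

\begin{lemma}\label{lem:B}
Let $B$ be as in \eqref{eq:B}.
\begin{claims}
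\item We have $\det B\ge0$. If $\det B=0$, then the kernel of $B$ contains a non-zero complex pure tensor.
\item If $U/\ker B$ has signature $(4,2)$, $(3,2)$ or $(4,1)$, then $B$ is the pullback of the scalar product under $\Psi_1$, $\Psi_2$ or $\Psi_3$, up to scaling, permutation of the factors and a change of basis in each factor. Only $\Psi_1$ gives rank five.
\end{claims}
\end{lemma}

\begin{proof}
(a) The form $B$ is the composite of the symplectic form $\omega\otimes\omega\otimes\omega$ with the operator $\xi_1\otimes1\otimes1+1\otimes\xi_2\otimes1+1\otimes1\otimes\xi_3$. This operator has the eigenvalues $\pm a_1\pm a_2\pm a_3$. Hence
\[
\det B=\bigl(a_1^4+a_2^4+a_3^4-2a_1^2a_2^2-2a_2^2a_3^2-2a_3^2a_1^2\bigr)^2 .
\]
If an eigenvalue vanishes, then a tensor product of eigenvectors of the $\xi_i$ lies in the kernel.

(b) If some $b_i$ is zero or indefinite, then it has two independent isotropic vectors. They split $U$ into two isotropic subspaces, so $B$ has a signature $(r,r)$, which is excluded. Thus each $b_i$ is definite or has rank one.

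A reflection of one factor changes the signs of the other two $b_i$, and we may also replace $B$ by $-B$. So we can choose the signs of the $b_i$ freely. Under $SL_2(\R)$, a form of rank one can be multiplied by any positive number, and a definite form is determined up to sign by $|a_i|$. Since $\pm a_1\pm a_2\pm a_3=0$ for some choice of signs, three cases remain up to permutation:
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item all $b_i$ have rank one;
\item $b_3$ has rank one, and $b_1,b_2$ are definite with $|a_1|=|a_2|$;
\item all $b_i$ are definite and $|a_1|+|a_2|=|a_3|$.
\end{itemize}
Up to scaling, the first two cases each consist of one form, and the third depends only on the ratio $|a_1|:|a_2|$.

We now compute the scalar product of two values of $\Psi_i$, marking the second argument by a prime. We scale the $e_i$ such that $e_i\cdot e_l=-1$ for $i\ne l$, and we write $z_i\bar z_i'=c_i+\sqrt{-1}\,s_i$. The results for $\Psi_1$, $\Psi_2$ and $\Psi_3$ are
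\begin{gather*}
(v-v')(w-w')+(u-u')(w-w')+(u-u')(v-v'),\\
c_1s_2s_3+s_1c_2s_3+2\,s_1s_2\operatorname{Im}z_3\operatorname{Im}z_3',\\
-2\cos^2\!\alpha\;c_1s_2s_3-2\sin^2\!\alpha\;s_1c_2s_3+2\,s_1s_2c_3 .
\end{gather*}
These are the three cases above. Their ranks are five, six and six.
\end{proof}

\begin{proposition}\label{prp:6}
A celestial surface $X\subset\Q^{3,1}$ of degree six that does not lie in a light cone is conformally equivalent to a circular scroll or a trilinear surface. If $X$ lies in the closure of $\R^{2,1}$, then the scroll can be taken in $\R^{2,1}$, and the trilinear surface comes from $\Psi_1$.
\end{proposition}

\begin{proof}
Let $Z$ be the base scheme of $\varphi$. Its total multiplicity is $8-6=2$. The length of $Z$ is at most this multiplicity, and a scheme of length one has multiplicity one. So $Z$ is a real scheme of length two. The span $W_0$ of $X$ is either $W$ or a non-degenerate hyperplane, since $d>2$ and $X$ does not lie in a light cone.

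First suppose that $Z$ is a subscheme of a ruling of $\PP^1\times\PP^1$. This ruling is unique and hence real, so we may assume that it is $u=\infty$. The coefficient of $u^2$ in $\varphi$ is then a quadratic polynomial in $v$ times a real null vector $o$. We choose $o'\in W_0$ as in the introduction and write
\[
\varphi=\ell\,o'+y+N\,o,\qquad y\in\langle o,o'\rangle^\perp .
\]
Here $\ell$ and $y$ have degree at most one in $u$, while $N$ has degree two in $u$. The identity $y\cdot y=2\ell N$ shows that $\ell$ depends only on $v$. It is non-zero, because $X$ does not lie in a light cone. In the chart, $X$ is therefore given by
\[
x=\bigl(y_0(v)+u\,y_1(v)\bigr)/\ell(v),\qquad\text{where $\ell$ divides $y\cdot y$.}
\]
A real change of the parameter $v$ turns $\ell$ into a multiple of $1+v^2$, $v$ or $1$. These cases give the three rows of \eqref{eq:circ}, with $c,m,n$ affine in $u$. Thus $X$ is a circular scroll.

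From now on suppose that $Z$ does not lie in a ruling. The forms of bidegree $(1,1)$ that vanish on $Z$ have a real basis $f,g$. These two forms have no common factor, so their zero scheme has length two and equals $Z$. The Koszul complex gives $\varphi=f\phi_1+g\phi_2$, where $\phi_1$ and $\phi_2$ are real vectors of forms of bidegree $(1,1)$. We introduce a third line with coordinates $(w_1:w_2)$ and set
\[
\Phi:=w_1\phi_1+w_2\phi_2,\qquad T:=w_1g-w_2f .
\]
We regard $\Phi$ and $T$ as linear maps on $U$. The trilinear form $T$ is irreducible, and the pure tensors in $U_0:=\ker T$ span $U_0$. The surface $X$ is the closure of their image under $\Phi$, so $\Phi(U_0)=W_0$.

\claim{1}{The map $\Phi$ does not vanish on any non-zero complex pure tensor in $\ker T$.}
Outside $Z$ we have $(w_1:w_2)=(f:g)$, so $\Phi$ is a non-zero multiple of $\varphi$. At a point of $Z$, the forms $f,g$ are minimal generators of the ideal that is generated by the components of $\varphi$. Hence $\phi_1$ and $\phi_2$ are independent at this point.

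\claim{2}{There is a real linear map $\Psi\colon U\to W_0$ that agrees with $\Phi$ on $U_0$ and sends all pure tensors to null vectors.}
The form $\Phi\cdot\Phi$ of tridegree $(2,2,2)$ vanishes on $\{T=0\}$. So it equals $TT'$ for a real trilinear form $T'$. The quadratic form $B:=\Phi\cdot\Phi-TT'$ on $U$ is then as in \eqref{eq:B}, and on $U_0$ it is the pullback of the scalar product of $W_0$.

Suppose that $B$ is non-degenerate. Then its restriction to $U_0$ has rank at least six. So $W_0=W$ and $B$ has signature $(5,3)$, which contradicts $\det B\ge0$.

By Lemma~\ref{lem:B}(a), the kernel of $B$ contains a non-zero complex pure tensor $e$. If $T(e)=0$, then $\Phi(e)$ lies in $W_0\otimes\CC$ and is orthogonal to it. Hence $\Phi(e)=0$, contrary to Claim~1. Thus $\ker B\not\subset U_0$. We choose a real vector in $\ker B\setminus U_0$ and let $\Psi$ be zero on this vector and equal to $\Phi$ on $U_0$. Then $\Psi\cdot\Psi=B$, which proves the claim.

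\medskip
The map $\Psi$ induces an isometry $U/\ker B\cong W_0$. By Lemma~\ref{lem:B}(b) and Witt's extension theorem, $X$ is conformally equivalent to a trilinear surface. If $W_0$ is a hyperplane, then $B$ has rank five and the surface comes from $\Psi_1$.
\end{proof}

\section{Line congruences of small order or class}\label{sec:cong}

The numbers $c$ and $c'$ are the class and the order of $X$ as a line congruence. A real correlation of $\PP^3$ is an automorphism of $\Q^{2,2}$ that interchanges them.

\begin{proposition}\label{prp:cong}
If $X\subset\Q^{2,2}$ is a celestial surface with $d\ge5$ and $c\le3$, then $X$ has a parametrization as in Theorem~\ref{thm:N}(b).
\end{proposition}

\begin{proof}
Lemma~\ref{lem:c}(b) gives $h^0(\K(F_1+F_2))\ge1$ and $h^0(\K(2F_1+F_2))\ge3$. So there is a non-zero real vector $s$ of forms of bidegree $(1,1)$ with $s\in\Lambda$. Its components have no common factor. Otherwise $\Lambda$ would contain a non-zero vector that depends on at most one parameter, and the general curves of one pencil would lie in planes of $\Q$.

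The multiples of $s$ of bidegree $(2,1)$ form a space of dimension two. Hence there is a real vector $\tilde t\in\Lambda$ of bidegree $(2,1)$ with $s\wedge\tilde t\ne0$. As $\varphi$ has no common factor, $s\wedge\tilde t$ is the product of $\varphi$ with a linear form in $u$. After a real change of parameter,
\[
s\wedge\tilde t=u\,\varphi .
\]
Thus $\tilde t(0,v)$ is proportional to $s(0,v)$, and both have degree at most one in $v$.

If the values of $s(0,v)$ span a 2-dimensional space, then $\tilde t(0,v)=\gamma\, s(0,v)$ with $\gamma\in\R$. We write $\tilde t-\gamma s=ut$ and obtain $\varphi=s\wedge t$.

Otherwise these values span a line $\R q$. Then $s=\sigma(v)q+ur(v)$ and $\tilde t=\tau(v)q+ut$, which gives $\varphi=s\wedge t+\tau\,r\wedge q$.
\end{proof}

\section{Combining the results}\label{sec:end}

We need two classical theorems. By Klein's theorem, each surface in a smooth quadric threefold is cut out by one form \cite[Exercise~II.6.5]{har}. By del Pezzo's theorem, a surface that spans $\PP^5$ has degree at least four, with equality only for the Veronese surface and the rational normal scrolls $S(2,2)$, $S(1,3)$ and $S(0,4)$ \cite{eh}.

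\begin{lemma}\label{lem:4}
Let $X\subset\Q^{p,q}$ be a celestial surface of degree at most four that does not lie in a light cone. Then $X$ is a cyclide, or $(p,q)=(2,2)$ and $X$ is a Veronese surface.
\end{lemma}

\begin{proof}
If $X$ lies in a hyperplane, then it lies in a real one, and this one is not tangent. So $X$ is a cyclide by Klein's theorem.

Suppose that $X$ spans $\PP^5$. The three scrolls contain at most one smooth conic through a general point, so $X$ is a Veronese surface. We may therefore identify $W$ with the real symmetric $3\times3$ matrices $(m_{il})$, such that $X$ is the locus of rank one. The equation of the quadric is a linear combination of the $2\times2$ minors. After a real congruence it is the cyclic sum
\[
\varepsilon_1(m_{22}m_{33}-m_{23}^2)+\varepsilon_2(m_{33}m_{11}-m_{31}^2)+\varepsilon_3(m_{11}m_{22}-m_{12}^2).
\]
Its determinant is $-(\varepsilon_1\varepsilon_2\varepsilon_3)^2/4$, so its signature is not $(4,2)$.
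\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
If $d\le4$, then $X$ is a cyclide by Lemma~\ref{lem:4}, and $d\in\{2,4\}$. If $d\ge5$, then $d=2c=2c'\in\{6,8\}$ by Lemmas~\ref{lem:par}(b) and~\ref{lem:c}(a). Assertion (b) is Proposition~\ref{prp:6}. Assertion (c) follows from Propositions~\ref{prp:8}(a) and~\ref{prp:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Lemma~\ref{lem:4} covers $d\le4$. Otherwise $c+c'=d\le8$. If $c=c'=4$, then Proposition~\ref{prp:8}(c) applies. In all other cases $c\le3$ up to a correlation, and Proposition~\ref{prp:cong} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3}]
The surface lies in a hyperplane of signature $(3,2)$. If it also lies in a light cone, then it is a cyclide of degree two. Otherwise we apply Theorem~\ref{thm:L} together with Propositions~\ref{prp:8}(b) and~\ref{prp:6}. The group $SU(2)$ does not occur, because its conformal structure is definite.
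\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:4}]
As in the previous proof, we may assume that $X$ does not lie in a light cone. If $X$ is not a cyclide, then $d\in\{6,8\}$ by Theorem~\ref{thm:L}. Lemma~\ref{lem:par}(b) then allows at most three circles through a general point. The surface $uvw=1$ of Example~\ref{exm} has three and is not a cyclide.
\end{proof}

\end{document}
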